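\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{ques}{Question}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\fg}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fS}{\mathfrak S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
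\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\bG}{\boldsymbol\Gamma}
\newcommand{\UN}{\mathrm U(N)}
\newcommand{\SUN}{\mathrm{SU}(N)}
\newcommand{\SON}{\mathrm{SO}(N)}
\newcommand{\SpN}{\mathrm{Sp}(N/2)}

\title{Wilson loop expectations\\ as sums over surfaces on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Park, Pfeffer, Sheffield and Yu wrote the Wilson loop expectations of planar Yang--Mills theory as convergent sums over surfaces, and asked whether this can be done on the sphere. We give such a sum for spheres of every area, for all rectifiable loops, and for the classical gauge groups at every finite $N$. The formula also covers the plane, and loops inside a disc of any closed oriented surface.

When the sphere has area less than $\pi^2$, the weight of a surface reduces to a phase times $N^\chi$, at the cost of an error exponentially small in $N$. The constant $\pi^2$ is optimal. Applications include a series for the spherical master field of all the classical groups, a central limit theorem for Wilson loops, and a proof of Nguyen's conjecture on the holomorphic gauge.
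\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Two-dimensional Yang--Mills and Wilson loop expectations}

Euclidean Yang--Mills theory describes a random connection on a manifold $\cM$ with a compact gauge group $G$. When $\cM$ is a surface, the theory is rigorously defined, and it gives each rectifiable loop $\Gamma$ a random holonomy $H(\Gamma)\in G$. Its basic observables are the Wilson loop expectations
\[
\Phi(\bG)=\E\bigl[\Tr H(\Gamma_1)\cdots\Tr H(\Gamma_n)\bigr],\qquad \bG=(\Gamma_1,\dots,\Gamma_n).
\]
Gross and Taylor \cite{GT} predicted that for unitary groups these are sums over surfaces $S$ bounded by $\bG$, in which $S$ carries the power $N^{\chi(S)}$ given by its Euler characteristic.

Park, Pfeffer, Sheffield and Yu \cite[Theorem 1.1]{PPSY} proved a statement of this kind on the plane. They showed that $\Phi(\bG)$ is a constant times the mean of a signed power of $N$, determined by the topology of a surface built from a Poisson process. Their construction starts from a finite graph containing the loops and a spanning tree of that graph. It relies on the independence of the holonomies around different faces. This independence is lost on closed surfaces, and the extension to them is \cite[Question 8.3]{PPSY}.

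Several later results are close to this question. L\'evy \cite{Levy26} computed $\Phi(\bG)$ for $\UN$ and generic immersed loops on any compact oriented surface. His sum runs over assignments of highest weights to the faces, not over surfaces. In genus at least two, Dahlqvist \cite{Dah} proved the large-$N$ convergence of Wilson loops by truncating the character expansion and writing each remaining term as a surface sum. Gross--Taylor expansions of partition functions are proved in \cite{LemMai,Nov,Dah}. On lattices, surface expansions of un-normalized Wilson loop expectations appear in \cite{CPS,Lem}. On the sphere, the large-$N$ limit for $\UN$ is due to Dahlqvist and Norris \cite{DN}; see also \cite{Hall}. We know of no convergent surface sum for the continuum Wilson loop expectations of general loops on the sphere. One difficulty is the Douglas--Kazakov phase transition at area $\pi^2$ \cite{DK}, which any such formula must reproduce.

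\subsection{The main theorem: a gauge-string duality on the sphere}\label{sec-main}

Let $\cM$ be the plane or a closed connected oriented surface of area $T$. For a dominant weight $\lambda$ of $G$, let $d_\lambda$ and $c_\lambda$ be the dimension and Casimir number of the corresponding representation. We sample $\lambda$ as follows:
\begin{equation}\label{eq-law}
\lambda=0\ \text{ on the plane},\qquad \mathbb P(\lambda)\propto d_\lambda^{\chi(\cM)}e^{-Tc_\lambda/2}\ \text{ on a closed surface}.
\end{equation}
For $G=\UN$, let $\phi_\lambda$ be the diagonal matrix with entries $(j-\frac{N+1}2-\lambda_j)/N$, $1\le j\le N$. Its law does not involve the loops.

Suppose that the loops lie in an open topological disc of $\cM$. This is automatic on the plane and on the sphere, since rectifiable loops have zero area. Choose an area-preserving coordinate $z$ from the disc into $\C$, and let $L$ be the total length of the loops in this coordinate. Sample a Poisson number, with mean $L^2/8\pi$, of pairs of independent uniform points on the loops. Thicken each loop to an annulus, join the two points of each pair by an untwisted band, and fill the resulting holes with discs, called \emph{faces}. We obtain a random surface $S$ with boundary $\bG$; see Definition~\ref{def-surface}. Set
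\begin{equation}\label{eq-phase}
\theta(S)=\prod_{\text{bands}}\Bigl(-\frac{\bar z-\bar z'}{z-z'}\,vv'\Bigr),\qquad a(f)=\frac1{2i}\int_{\text{arcs of }f}\bar z\,dz .
\end{equation}
Here $z,z'$ are the ends of a band and $v,v'\in\C$ are the unit tangents there, so $|\theta(S)|=1$. The integral runs over the arcs of $\bG$ that border the face $f$.

\begin{thm}\label{thm-main}
Let $G=\UN$ with $N\ge1$. Let $\bG$ be any finite collection of rectifiable loops on the plane, or on a sphere of any area. With $S$ and $\lambda$ independent,
\begin{equation}\label{eq-main}
\Phi(\bG)=e^{L^2/8\pi}\;\E\Bigl[\theta(S)\,N^{\chi(S)}\prod_{f}\tfrac1N\Tr e^{a(f)\phi_\lambda}\Bigr],
\end{equation}
where the product is over the faces of $S$ and the expectation converges absolutely. The same formula holds on every closed oriented surface for loops contained in a disc. For $\SUN$, $\SON$ and $\SpN$, the corresponding formulas are given by Lemmas~\ref{lem-chord} and~\ref{lem-surface}.
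\end{thm}

On the plane, the factor attached to $f$ is $\sinh(a(f)/2)/(N\sinh(a(f)/2N))$. Even there, \eqref{eq-main} differs from the formula of \cite{PPSY}. Its weights are complex, but it needs no graph or spanning tree, so it applies directly to loops with infinitely many self-intersections. In positive genus we do not treat loops that fail to lie in a disc.

Below the phase transition, the face factors can be removed, and $N$ then enters only through the topology of $S$.

\begin{thm}\label{thm-weak}
Let $G=\UN$, and let $\bG$ consist of $n$ rectifiable loops on the round sphere of area $T<\pi^2$. Define $L$ and $S$ using spherical length, and define $\theta(S)$ by \eqref{eq-phase} in a stereographic coordinate whose pole is off the loops. There is $C=C(\bG,T)$ such that for all $N$,
\begin{equation}\label{eq-weak}
\Bigl|\Phi(\bG)-e^{L^2/8\pi}\,\E\bigl[\theta(S)N^{\chi(S)}\bigr]\Bigr|\le CN^{n+1}e^{-2N(\pi/\sqrt T-1)^2}.
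\end{equation}
For every $T>\pi^2$ there is a circle for which the left side is of order $N$. Both statements hold for $\SUN$, $\SON$ and $\SpN$, with the surface sum \eqref{eq-gauss-surface}.
\end{thm}

The weight of a band is the Wu--Mandelstam--Leibbrandt propagator, also called the holomorphic gauge propagator. Staudacher and Krauth \cite{SK} summed its diagrams for a circle in the plane, and found that the sum is \emph{not} the Yang--Mills expectation. Bassetto and Griguolo \cite{BG} identified their answer with a zero-instanton sector. Theorem~\ref{thm-main} says that the face factors correct this discrepancy exactly, for all loops.

\subsection{Applications of the surface sum}

\noindent\textit{The master field on the sphere.}
\medskip

Corollary~\ref{cor-master} expresses the large-$N$ limit of every rectifiable Wilson loop, for every $T$, as a convergent sum over non-crossing pairings. The limit is the same for all four families of groups. For $\UN$, its existence is the theorem of \cite{DN}.

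\medskip
\noindent\textit{Genus expansion and fluctuations.}
\medskip

For $T<\pi^2$, Corollary~\ref{cor-clt} identifies the joint cumulants of Wilson loops with convergent sums over connected surfaces, up to exponentially small errors. A central limit theorem follows.

\medskip
\noindent\textit{Exact versus perturbative Yang--Mills.}
\medskip

Nguyen \cite{Ngu} conjectured that on the sphere, holomorphic gauge perturbation theory gives the small-coupling asymptotics of every Wilson loop expectation. He proved this for simple closed curves, using the computation for circles in \cite{GP}. Corollary~\ref{cor-nguyen} proves it for all rectifiable loops and all compact connected groups.

\subsection{Basic notation}

\begin{itemize}
\item $G$ is a compact connected group of unitary $N\times N$ matrices, with Lie algebra $\fg$. Their complexifications are $G_\C$ and $\fg_\C$. We write $\tr=\Tr/N$, and $\|\cdot\|$ for the operator norm.
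\item $\langle\cdot,\cdot\rangle$ is an invariant inner product on $\fg$, extended \emph{bilinearly} to $\fg_\C$, and $(e_b)$ is an orthonormal basis of $\fg$. The Laplacians of $G$ and $\fg$ are $\Delta$ and $\Delta_\fg$, and $p_t$ is the heat kernel of $\Delta/2$.
\item The \emph{classical groups} are $\UN$ and $\SUN$, with $\langle X,Y\rangle=-N\Tr XY$, and $\SON$ and $\SpN$, with $\langle X,Y\rangle=-\frac N2\Tr XY$. For the last one $N$ is even, and $J$ is the standard symplectic matrix.
\item $\ch_\lambda$ is the irreducible character of highest weight $\lambda$, and $\Delta\ch_\lambda=-c_\lambda\ch_\lambda$. Let $\ft$ be the Lie algebra of a maximal torus and $\rho$ the half-sum of positive roots. Viewing weights as linear maps $\ft\to i\R$, we define $\phi_\lambda\in i\ft$ by $\langle\phi_\lambda,X\rangle=(\lambda+\rho)(X)$. This agrees with Section~\ref{sec-main}, and $c_\lambda=\langle\phi_0,\phi_0\rangle-\langle\phi_\lambda,\phi_\lambda\rangle$.
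\end{itemize}

\subsection{Background: lassos and the holonomy process}\label{sec-background}

We use two properties of the Yang--Mills holonomy process; see \cite{Levy10} and \cite[Section 1.5]{PPSY}. First, on a finite graph whose bounded faces are discs, the edge holonomies have the Driver--Sengupta density with respect to Haar measure. This density is proportional to the product, over those faces, of $p_{\text{area}}(\text{boundary holonomy})$. Second, if loops with a fixed base point converge uniformly and their lengths converge to the length of the limit, then their holonomies converge in probability. Our convention is $H(\gamma\gamma')=H(\gamma)H(\gamma')$.

Consider the points $1,\dots,k\in\C$. Let $\gamma_j$ be the loop that goes straight from the base point $i$ to a small circle about $j$, follows the circle counterclockwise, and returns. A \emph{lasso system} for distinct points $x_1,\dots,x_k$ is the image of this standard system under an orientation-preserving homeomorphism of $\C$ sending each $j$ to $x_j$. Lassos are considered up to homotopy in $\C\setminus\{x_1,\dots,x_k\}$. We recall some classical facts \cite{Bir}.
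\begin{itemize}
\item[(L1)] The lassos freely generate the fundamental group, and $\gamma_1\cdots\gamma_k$ is freely homotopic to a large counterclockwise circle. Any two systems with $k$ points are related by an isotopy of $\C$, which may move the points.
\item[(L2)] Replacing $(\gamma_j,\gamma_{j+1})$ by $(\gamma_j\gamma_{j+1}\gamma_j^{-1},\gamma_j)$ gives a lasso system for the same points, with $x_j$ and $x_{j+1}$ exchanged.
\item[(L3)] Deleting a point and its lasso gives a lasso system. If a point is replaced by a small cluster of points, its lasso is a product of consecutive lassos of a system for the new configuration.
\end{itemize}

Identify an open disc $U\subset\cM$ containing $\bG$ with an open subset of $\C$ by a smooth coordinate. Fix a closed polygonal disc $D\subset U$ with $\bG$ in its interior. Suppose for now that the loops are polygonal. Choose a connected polygonal graph $\mathbb G\subset D$ containing $\bG$ and $\partial D$. Let $D_1,\dots,D_m$ be its bounded faces, and $t=(t_1,\dots,t_m)$ their areas in $\cM$. Take a lasso system for points $y_j\in D_j$.

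The set $\C\setminus\{y_1,\dots,y_m\}$ deformation retracts onto $\mathbb G$. So the lassos define a free basis of the group of loops in $\mathbb G$, with holonomies $g_1,\dots,g_m$. The product of Wilson loops is a product $F_{\bG}(g_1,\dots,g_m)$ of traces of words. For a smooth function $F$ on $G^m$, put
\begin{equation}\label{eq-R}
R_\lambda^F(t)=\frac{e^{c_\lambda\sum_jt_j/2}}{d_\lambda}\int_{G^m}F(g)\ch_\lambda(g_1\cdots g_m)\prod_{j}p_{t_j}(g_j)\,dg_j .
\end{equation}

\begin{prop}\label{prop-DS}
For polygonal loops, $\Phi(\bG)=\E\bigl[R^{F_{\bG}}_\lambda(t)\bigr]$, where $\lambda$ has the law \eqref{eq-law}.
\end{prop}

\begin{proof}
Haar measure on the edges induces Haar measure on the holonomies of any free basis. Each $g_j$ is conjugate to the holonomy of $\partial D_j$, and $g_1\cdots g_m$ is conjugate to that of $\partial D$. This proves the planar case. On a closed surface, add edges that cut $\cM\setminus D$ into a disc, and integrate them out by Schur orthogonality. This multiplies the density $\prod_j p_{t_j}(g_j)$ by
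\[
\sum_\lambda d_\lambda^{\chi(\cM)-1}e^{-(T-\sum_jt_j)c_\lambda/2}\ch_\lambda(g_1\cdots g_m).
\]
Since $R^1_\lambda=1$, the result follows by normalizing.
\end{proof}

\section{Overview of main results with an example}

\subsection{Statements of the main results}

We split Theorem~\ref{thm-main} into a sum over chord diagrams, valid for all $G$, and an evaluation of these diagrams for the classical groups.

Let the loops be rectifiable, and let $U$ and $D$ be as above. The coordinate need not preserve area. Let $\mu$ be any finite measure on $\C$ whose restriction to $D$ is the area measure of $\cM$. Define
\begin{equation}\label{eq-aK}
a(z)=\frac1{2\pi i}\int\frac{\mu(dx)}{z-x},\qquad
K(z,z')=\frac1{(2\pi i)^2}\int\frac{\mu(dx)}{(z-x)(z'-x)}=\frac{a(z)-a(z')}{2\pi i\,(z'-z)},
\end{equation}
with $K=0$ on the diagonal. The area density is smooth, so $a$ is smooth in the interior of $D$. Hence, on compact subsets of that interior, $K$ is bounded, and it is continuous off the diagonal.

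Parametrize $\bG$ by a Lipschitz map $z:\cC\to\C$, where $\cC$ is a disjoint union of $n$ oriented circles. Set
\[
\alpha(s)=a(z(s))\dot z(s),\qquad \kappa(s,s')=K(z(s),z(s'))\dot z(s)\dot z(s').
\]
Given distinct points $s_1,\dots,s_r\in\cC$ and $X_1,\dots,X_r\in\fg_\C$, place $X_l$ at $s_l$. Multiply the matrices on each circle in cyclic order and take the trace. Let $\Tr_s(X_1,\dots,X_r)$ be the product of these $n$ traces. The \emph{chord sum} at $\phi\in\fg_\C$ is
\begin{multline}\label{eq-Psi}
\Psi(\phi)=\sum_{p,q\ge0}\frac1{2^pp!\,q!}\int_{\cC^{2p+q}}\prod_{l=1}^p\kappa(s_{2l-1},s_{2l})\prod_{l=2p+1}^{2p+q}\alpha(s_l)\\
\times\sum_{b_1,\dots,b_p}\Tr_s(e_{b_1},e_{b_1},\dots,e_{b_p},e_{b_p},\phi,\dots,\phi)\,ds .
\end{multline}
With absolute values inside the integrals, this series is at most
\begin{equation}\label{eq-bound}
C\exp\bigl(C\|\kappa\|_{L^1}+C\|\alpha\|_{L^1}\|\phi\|\bigr),\qquad C=C(G,n).
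\end{equation}
Thus $\Psi$ is an entire $\Ad$-invariant function. Since \eqref{eq-law} has Gaussian tails, the series at $\phi_\lambda$ is absolutely integrable in $\lambda$.

\begin{lem}\label{lem-chord}
Let $G$ be any compact connected group, and let $\bG$ be a collection of rectifiable loops in a disc of $\cM$. Then $\Phi(\bG)=\E[\Psi(\phi_\lambda)]$.
\end{lem}

The statement and proof are unchanged if the trace along each loop is taken in an arbitrary finite-dimensional representation of $G$.

\begin{defn}\label{def-surface}
Let $G$ be classical, and let $s_1,\dots,s_{2p}\in\cC$ be distinct. Attach $p$ bands to $\cC\times[0,1]$ along $\cC\times\{1\}$, the $l$th joining $s_{2l-1}$ to $s_{2l}$. A band is \emph{untwisted} if the orientation of $\cC\times[0,1]$ extends across it, and \emph{twisted} otherwise. Twisted bands are allowed only for $\SON$ and $\SpN$. Glue a disc, called a \emph{face}, to each boundary circle outside $\cC\times\{0\}$. The resulting surface $S$ has boundary $\cC$ and satisfies $\chi(S)=\#\{\text{faces}\}-p$.

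The points $s_l$ cut $\cC$ into arcs, each bordering one face. For a face $f$, let $a(f)$ be the sum of $\pm\int\alpha$ over its arcs. The sign records whether the orientation of the arc agrees with that of $\partial f$. If no band is twisted, we orient the faces so that all signs are positive; otherwise we orient them arbitrarily. If $S$ has $p_+$ untwisted bands, let
\[
\sgn(S)=(-1)^{p_+}\ \text{ for }\UN,\SUN,\SON,\qquad \sgn(S)=(-1)^{p_++n+\chi(S)}\ \text{ for }\SpN .
\]
The \emph{surface sum} of a function $Q$ of $S$ is
\begin{equation}\label{eq-S}
\fS_\kappa[Q]=C_\kappa\sum_{p\ge0}\frac1{2^pp!}\int_{\cC^{2p}}\prod_{l=1}^p\kappa(s_{2l-1},s_{2l})\sum_S\sgn(S)N^{\chi(S)}Q(S)\,ds .
\end{equation}
The inner sum runs over the allowed choices of twists. The constant $C_\kappa$ equals $\exp(\frac1{2N^2}\iint\kappa)$ for $\SUN$, and $1$ for the other groups.
\end{defn}

\begin{lem}\label{lem-surface}
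For the classical groups, $\Psi(\phi)=\fS_\kappa\bigl[\prod_f\tr e^{a(f)\phi}\bigr]$.
\end{lem}

For $\SON$ and $\SpN$ the spectrum of $\phi$ is symmetric, so the orientations of the faces do not matter. Every component of $S$ has a boundary. Hence $\chi(S)\le n$, with equality only when $S$ consists of $n$ discs. This gives two bounds with constants independent of $N$:
\begin{equation}\label{eq-uniform}
|\fS_\kappa[Q]|\le e^{2\|\kappa\|_{L^1}}N^n\sup|Q|,\qquad \sum_f|a(f)|\le B:=\|\alpha\|_{L^1}.
\end{equation}

\begin{eg}
Let $G=\UN$ and let $\Gamma$ be a circle of area $t$ in the plane, centered at $0$. Then $L^2/8\pi=t/2$, each band has phase $-1$, and $a(f)$ is $t$ times the fraction of the circle that borders $f$. Also $\tr\phi_0=0$ and $\tr\phi_0^2=(1-N^{-2})/12$. Up to $O(t^3)$, the surfaces with zero, one and two bands contribute
\[
N+\frac{t^2}{24}\Bigl(N-\frac1N\Bigr),\qquad -\frac t2N,\qquad \frac{t^2}8\Bigl(\frac23N+\frac1{3N}\Bigr).
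\]
The sum is $N(1-t/2+t^2/8)$, in agreement with $\Phi(\Gamma)=Ne^{-t/2}$. The face factor has cancelled the genus-one surface formed by two crossing bands.
\end{eg}

\subsection{An outline of the proofs}

\noindent\textit{Step 1: Concentrate the curvature at points.}
By \eqref{eq-aK}, the part of $\Psi$ with $p+q=k$ is an integral over $x_1,\dots,x_k\in\C$. The integrand is a derivative of the Wilson loops of a flat connection with simple poles at these points.

\medskip
\noindent\textit{Step 2: Move the poles.}
Schlesinger's isomonodromy equations \cite{Sch} trade the motion of a pole for a flow on the residues. This flow preserves Gaussian measures, so the integrand depends only on which faces of $\mathbb G$ contain the poles.

\medskip
\noindent\textit{Step 3: Identify the integrand.}
We show that the integrand is a derivative of \eqref{eq-R} at $t=0$. Braid invariance and an induction reduce this to a single pole, where it follows from Kirillov's character formula. Summing the Taylor series proves Lemma~\ref{lem-chord}.

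\medskip
\noindent\textit{Step 4: Compare $\phi_\lambda$ with a Gaussian matrix.}
For $T<\pi^2$, Poisson summation lets us replace $\phi_\lambda$ by a Gaussian matrix. Wick's formula then absorbs the face factors into the weights of the bands.

\medskip
Braid invariance is a familiar tool for holonomy fields \cite{Levy10,Gab}. The identity in Step 3 is akin to the Kashiwara--Vergne property of Knizhnik--Zamolodchikov monodromy \cite{AT,AET}, although we do not use that theory. The closeness of the discrete and continuous Gaussian ensembles for $T<\pi^2$ is known from \cite{GM,LW}. We give a direct proof of the uniform version needed in Step 4.

\section{Proof for the chord sum}

Throughout this section we fix $\lambda$ and write $\phi=\phi_\lambda$.

\subsection{Moving the poles of a flat connection}

For $x\in\C^k$ and $\xi\in\fg_\C^k$, consider the connection
\[
A=\sum_{j=1}^k\xi_j\,\omega_{x_j},\qquad \omega_{x_j}=\frac{dz}{2\pi i\,(z-x_j)} .
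\]
Its holonomy $h(\gamma)\in G_\C$ is obtained by solving $dh=hA$ along $\gamma$, starting from the identity. Away from its poles $A$ is a holomorphic one-form, hence flat. So $h(\gamma)$ depends only on the homotopy class of $\gamma$.

Fix polygonal loops $\beta_1,\dots,\beta_r$. An \emph{observable} is a function $W(x,\xi)=F(h(\beta_1),\dots,h(\beta_r))$, where $F$ is holomorphic near $(1,\dots,1)$ and gauge invariant. The last condition means that $F$ is unchanged when each argument is conjugated by an element of $G$ depending only on the base point of its loop. By holomorphy, the same holds for elements of $G_\C$ near the identity.

Let $\cL=\frac12\Delta_\fg+\partial_\phi$, where $\partial_\phi$ is the derivative in the direction $\phi$. Let $\cL_j$ be this operator acting on $\xi_j$. For poles off the loops, define
\[
[W](x)=\cL_1\cdots\cL_kW(x,\xi)\big|_{\xi=0}.
\]

\begin{prop}\label{prop-move}
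The function $[W]$ is symmetric and locally constant on $(\C\setminus\bigcup_l\beta_l)^k$. It vanishes if some $x_j$ lies in the unbounded component of $\C\setminus\bigcup_l\beta_l$.
\end{prop}

\begin{proof}
Symmetry is clear, and $[W]$ is holomorphic. So for local constancy it is enough to show that $\partial_{x_j}[W]=0$ when the poles are distinct. The infinitesimal gauge transformation $\eta(z)=-\xi_j/(2\pi i(z-x_j))$ is regular along the loops. By partial fractions, it changes $A$ by
\[
d\eta+[A,\eta]=\partial_{x_j}A+\sum_{l\ne j}\frac{[\xi_j,\xi_l]}{2\pi i\,(x_j-x_l)}\,(\omega_{x_j}-\omega_{x_l}).
\]
Let $V_{jl}$ be the vector field given by $\dot\xi_j=[\xi_j,\xi_l]=-\dot\xi_l$. Gauge invariance yields
\begin{equation}\label{eq-schlesinger}
\partial_{x_j}W+\sum_{l\ne j}\frac{V_{jl}W}{2\pi i\,(x_j-x_l)}=0 .
\end{equation}

On the real space $\fg^k$, the field $V_{jl}$ has zero divergence, because $\ad\xi$ is traceless. It also annihilates $\langle\xi_j,\xi_j\rangle$, $\langle\xi_l,\xi_l\rangle$ and $\xi_j+\xi_l$. Let $\xi_1,\dots,\xi_k$ be independent centered Gaussian vectors in $\fg$, with covariances $u_1,\dots,u_k$ times the identity. For any polynomial $P$, integrating by parts and then completing the square gives
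\[
0=\E\bigl[e^{\langle\phi,\xi_1+\dots+\xi_k\rangle}V_{jl}P\bigr]
=e^{\langle\phi,\phi\rangle(u_1+\dots+u_k)/2}\,\bigl(e^{u_1\cL_1+\dots+u_k\cL_k}V_{jl}P\bigr)(0).
\]
The last factor is a polynomial in $u$, and its coefficient of $u_1\cdots u_k$ is $\cL_1\cdots\cL_kV_{jl}P(0)$. This coefficient therefore vanishes. It involves only finitely many Taylor coefficients of $P$, so it also vanishes with $W(x,\cdot)$ in place of $P$. Now \eqref{eq-schlesinger} gives $\partial_{x_j}[W]=0$.

Finally, let $x_j\to\infty$. Then $W(x,\xi)$ converges, uniformly for $\xi$ near $0$, to a function that does not depend on $\xi_j$. The operator $\cL_j$ annihilates such a function, so $[W](x)\to0$ by Cauchy's estimates. This proves the last claim.
\end{proof}

\subsection{Comparing the Lie algebra with the group}

Let $\cO_k$ be the space of germs at $(1,\dots,1)$ of holomorphic functions on $G_\C^k$ that are invariant under simultaneous conjugation. For $F\in\cO_k$ and a lasso system $\gamma_1,\dots,\gamma_k$ for $x$, define
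\begin{align*}
\sA_k(F)&=\bigl[F(h(\gamma_1),\dots,h(\gamma_k))\bigr](x),\\
\sB_k(F)&=\frac1{d_\lambda}\prod_{j=1}^k\frac{\Delta_j+c_\lambda}2\,\Bigl(F(g)\ch_\lambda(g_1\cdots g_k)\Bigr)\Big|_{g=(1,\dots,1)},
\end{align*}
where $\Delta_j$ acts on $g_j$.

The number $\sA_k(F)$ depends neither on $x$ nor on the lasso system. Indeed, join two systems by an isotopy, using (L1). During a short interval of time, the lassos are homotopic to fixed polygonal loops, up to a common change of base point. By flatness and Proposition~\ref{prop-move}, the value is constant on that interval.

We will show that $\sA_k=\sB_k$. We first list the properties that the two families share.

\begin{prop}\label{prop-four}
Let $\mathsf T$ stand for either $\sA$ or $\sB$, and let $F\in\cO_k$.
\begin{itemize}
\item[(a)] If $F$ does not depend on some $g_j$, then $\mathsf T_k(F)=0$.
\item[(b)] If $F$ and its first derivatives in $g_j$ vanish on $\{g_j=1\}$, then $\mathsf T_k(F)=\mathsf T_{k-1}\bigl(\frac12\Delta_jF|_{g_j=1}\bigr)$.
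\item[(c)] $\mathsf T_k(F\circ\sigma_j)=\mathsf T_k(F)$, where $\sigma_j$ replaces $(g_j,g_{j+1})$ by $(g_jg_{j+1}g_j^{-1},g_j)$.
\item[(d)] If $F(g)=F_0(g_1\cdots g_k)$ with $F_0\in\cO_1$, then $\sA_k(F)=\sB_k(F)$.
\end{itemize}
\end{prop}

\begin{proof}
(a) For $\sB$, this holds because $(\Delta_j+c_\lambda)\ch_\lambda(g_1\cdots g_k)=0$. For $\sA$, use the standard lasso system. There $x_j$ lies in the unbounded component of the complement of the other lassos, so Proposition~\ref{prop-move} applies.

\smallskip
(b) For $\sB$, this is the product rule. For $\sA$, let $A'$ be the connection with $\xi_j=0$. Its holonomy from the base point to $z$ is a holomorphic function $h'(z)$ on a simply connected neighborhood of $\gamma_j$ and the disc it surrounds. Variation of constants and Cauchy's formula give
\[
\log h(\gamma_j)=\int_{\gamma_j}\bigl(\Ad_{h'(z)}\xi_j\bigr)\,\omega_{x_j}+O(\|\xi_j\|^2)=\Ad_{h'(x_j)}\xi_j+O(\|\xi_j\|^2).
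\]
The other holonomies differ from those of $A'$ by $O(\|\xi_j\|)$. Hence
\[
F(h(\gamma_1),\dots,h(\gamma_k))=Q\bigl(\Ad_{h'(x_j)}\xi_j\bigr)+O(\|\xi_j\|^3),
\]
where $Q$ is the quadratic term of $F$ in $\log g_j$, evaluated at the holonomies of $A'$ along the other lassos. The tensor $\sum_be_b\otimes e_b$ is invariant under $G_\C$. So applying $\cL_j$ at $\xi_j=0$ gives $\sum_bQ(e_b)=\frac12\Delta_jF|_{g_j=1}$. The other lassos form a lasso system by (L3), and the claim follows.

\smallskip
(c) For $\sA$, this follows from (L2), the independence of the lasso system, and the symmetry of $\cL_1\cdots\cL_k$. For $\sB$, extend $F$ from a neighborhood of the identity to a smooth function on $G^k$. Then $\sB_k(F)=\partial_{t_1}\cdots\partial_{t_k}R^F_\lambda(0)$. The map $\sigma_j$ preserves Haar measure and the product $g_1\cdots g_k$, and $p_t$ is a class function. Therefore $R_\lambda^{F\circ\sigma_j}$ is $R_\lambda^F$ with $t_j$ and $t_{j+1}$ exchanged, and the mixed derivative is unchanged.

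\smallskip
(d) Put $v=F_0\circ\exp$. By (L1), the observable defining $\sA_k(F)$ is $F_0$ of the holonomy of a large circle. By Proposition~\ref{prop-move}, we may move all poles to the center of this circle. The holonomy is then $e^{\xi_1+\dots+\xi_k}$, so $\sA_k(F)=\cL^kv(0)$. On the other side, bi-invariance of $\Delta$ gives
\[
\sB_k(F)=d_\lambda^{-1}\bigl(\tfrac12(\Delta+c_\lambda)\bigr)^k(F_0\ch_\lambda)(1).
\]
Let $\mathsf j(X)=\det^{1/2}\bigl(\sinh(\frac12\ad X)/(\frac12\ad X)\bigr)$. Kirillov's formula \cite[Chapter 8]{BGV} states that, for every dominant weight $\lambda'$ and $X\in\fg$ near $0$,
\begin{equation}\label{eq-kirillov}
\mathsf j(X)\ch_{\lambda'}(e^X)=d_{\lambda'}\int_Ge^{\langle\Ad_g\phi_{\lambda'},X\rangle}\,dg .
\end{equation}
It implies that every smooth class function $u$ satisfies, near $0$,
\begin{equation}\label{eq-radial}
\mathsf j\cdot\bigl((\Delta+c_\lambda)u\bigr)\circ\exp=\bigl(\Delta_\fg-\langle\phi,\phi\rangle\bigr)(\mathsf j\cdot u\circ\exp).
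\end{equation}
Indeed, for $u=\ch_{\lambda'}$ both sides equal $(c_\lambda-c_{\lambda'})\,\mathsf j\cdot u\circ\exp$, and the character expansion of $u$ converges in $C^\infty$. An invariant cutoff extends \eqref{eq-radial} to invariant germs.

Apply \eqref{eq-radial} $k$ times to $F_0\ch_\lambda$ and insert \eqref{eq-kirillov}. For $\phi'=\Ad_g\phi$ and any smooth $v_1$, we have
\[
\tfrac12\bigl(\Delta_\fg-\langle\phi,\phi\rangle\bigr)\bigl(e^{\langle\phi',X\rangle}v_1\bigr)=e^{\langle\phi',X\rangle}\bigl(\tfrac12\Delta_\fg+\partial_{\phi'}\bigr)v_1 .
\]
Since $\mathsf j(0)=1$, we obtain $\sB_k(F)=\int_G(\frac12\Delta_\fg+\partial_{\Ad_g\phi})^kv(0)\,dg$. As $v$ is invariant, the integrand equals $\cL^kv(0)$ for every $g$.
\end{proof}

\begin{prop}\label{prop-key}
For every $k\ge0$, we have $\sA_k=\sB_k$ on $\cO_k$.
\end{prop}

\begin{proof}
Both $\sA_0$ and $\sB_0$ are the identity on constants. Assume the claim for $k-1$, and let $\mathsf D=\sA_k-\sB_k$. We use the coordinates $X_j=\log g_j$. Conjugation acts linearly on each $X_j$, so the terms of any given multidegree in the Taylor series of $F\in\cO_k$ form an invariant polynomial. Grouping terms, we write $F$ as a finite sum of invariant germs of three kinds:
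\begin{itemize}
\item germs all of whose terms have degree at least two in one fixed $X_j$;
\item germs that do not depend on some $X_j$;
\item the multilinear part $F^{\mathrm{ml}}$, of degree one in every $X_j$.
\end{itemize}
The functional $\mathsf D$ vanishes on the first kind by (b) and the induction hypothesis, and on the second kind by (a). Hence
\begin{equation}\label{eq-ml}
\mathsf D(F)=\mathsf D(F^{\mathrm{ml}})\qquad\text{for all }F\in\cO_k .
\end{equation}

It remains to show that $\mathsf D(P)=0$ for every invariant multilinear form $P$. We have
\[
P\circ\sigma_j=P(\dots,e^{\ad X_j}X_{j+1},X_j,\dots),
\]
and the multilinear part of this germ is $P$ with two adjacent arguments exchanged. By (c) and \eqref{eq-ml}, permuting the arguments of $P$ does not change $\mathsf D(P)$. So we may assume that $P$ is symmetric.

Define $F_0(e^X)=P(X,\dots,X)/k!$ and $F(g)=F_0(g_1\cdots g_k)$. Since $\log(e^{X_1}\cdots e^{X_k})$ equals $\sum_jX_j$ plus terms of higher degree, the part of $F$ of total degree $k$ is $P(\sum_jX_j,\dots,\sum_jX_j)/k!$. Thus $F^{\mathrm{ml}}=P$. By \eqref{eq-ml} and (d), $\mathsf D(P)=\mathsf D(F)=0$.
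\end{proof}

\subsection{Integrating over the poles}

\begin{proof}[Proof of Lemma~\ref{lem-chord}]
First let the loops be polygonal, and use the notation of Section~\ref{sec-background}. For the observable $W=\prod_l\Tr h(\Gamma_l)$, we compute
\[
I_k=\frac1{k!}\int_{\C^k}[W](x)\,\mu^{\otimes k}(dx)
\]
in two ways. Note that $\mu(\mathbb G)=0$.

By Proposition~\ref{prop-move}, $[W](x)=0$ if some pole is outside $D$. Otherwise, suppose that $k_j$ poles lie in $D_j$ for each $j$. By the same proposition, we may move them to distinct points close to $y_j$ and relabel them. By (L3) and flatness, $W$ is then $F_{\bG}$ with its $j$th argument replaced by a product of $k_j$ consecutive lasso holonomies, an empty product being $1$. Proposition~\ref{prop-key} and the bi-invariance of $\Delta$ give
\[
[W](x)=\frac1{d_\lambda}\prod_{j=1}^m\Bigl(\frac{\Delta_j+c_\lambda}2\Bigr)^{k_j}\Bigl(F_{\bG}(g)\ch_\lambda(g_1\cdots g_m)\Bigr)\Big|_{g=(1,\dots,1)}
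=\partial_{t_1}^{k_1}\cdots\partial_{t_m}^{k_m}R_\lambda^{F_{\bG}}(0).
\]
These configurations have $\mu^{\otimes k}$-measure $k!\prod_jt_j^{k_j}/k_j!$. So $I_k$ is the term of degree $k$ in the Taylor series of $R_\lambda^{F_{\bG}}$ at $0$, evaluated at $t$. The function $F_{\bG}(g)\ch_\lambda(g_1\cdots g_m)$ is a finite sum of joint eigenfunctions of the $\Delta_j$. Hence $R_\lambda^{F_{\bG}}$ is a finite sum of exponentials, and
\begin{equation}\label{eq-first}
\sum_{k\ge0}I_k=R_\lambda^{F_{\bG}}(t).
\end{equation}

For the second computation, write the pullbacks of $A$ and $\omega_x$ to $\cC$ as $A(s)\,ds$ and $\omega_x(s)\,ds$. Picard iteration gives
\[
W=\sum_{r\ge0}\frac1{r!}\int_{\cC^r}\Tr_s(A(s_1),\dots,A(s_r))\,ds .
\]
Expand $\cL_1\cdots\cL_k$ by choosing $\frac12\Delta_\fg$ for $p$ of the poles and $\partial_\phi$ for the other $q=k-p$. There are $k!/(p!\,q!)$ such choices. At $\xi=0$ only the term $r=2p+q$ contributes, and the $r!$ ways to distribute the derivatives cancel the factor $1/r!$. A pole $x_j$ of the first type inserts $e_b$ at two points $s,s'$, summed over $b$, with weight $\frac12\omega_{x_j}(s)\omega_{x_j}(s')$. A pole of the second type inserts $\phi$ at one point $s$, with weight $\omega_{x_j}(s)$.

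By \eqref{eq-aK}, integration against $\mu(dx_j)$ turns these weights into $\frac12\kappa(s,s')$ and $\alpha(s)$. Fubini's theorem applies because, for polygonal loops,
\[
\int_\cC|\omega_x(s)|\,ds\le C\bigl(1+\log^+(1/\operatorname{dist}(x,\bG))\bigr),
\]
and the right side is in $L^2(\mu)$. So $I_k$ is the sum of the terms of \eqref{eq-Psi} with $p+q=k$. With \eqref{eq-first}, this shows that $\Psi(\phi_\lambda)=R_\lambda^{F_{\bG}}(t)$ for every $\lambda$. Proposition~\ref{prop-DS} completes the polygonal case.

Now let the loops be rectifiable. Constant loops contribute the same factor to both sides, so we discard them and let $z$ be the arclength parametrization. Let $z_m$ be its piecewise linear interpolation at $2^m$ equally spaced times on each circle, including the base point. Then $z_m\to z$ uniformly, $|\dot z_m|\le1$, and $\dot z_m\to\dot z$ almost everywhere. In particular the lengths in $\cM$ converge, so the Wilson loop expectations converge to $\Phi(\bG)$.

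A Lipschitz function has derivative zero almost everywhere on each level set. Since $|\dot z|=1$ almost everywhere, the set $\{(s,s'):z(s)=z(s')\}$ is null. The functions $\alpha$ and $\kappa$ associated with $z_m$ therefore converge boundedly and almost everywhere to those of $z$. The chord sums converge term by term, and \eqref{eq-bound} allows us to pass to the limit in the series and in the expectation over $\lambda$.
\end{proof}

\section{Proofs for the surface sums}

\subsection{From chords to surfaces}

\begin{proof}[Proof of Lemma~\ref{lem-surface}]
For the classical groups,
\[
\sum_b(e_b)_{jk}(e_b)_{lm}=-\frac1N\delta_{jm}\delta_{kl}+
\begin{cases}
0,&G=\UN,\\
N^{-2}\delta_{jk}\delta_{lm},&G=\SUN,\\
N^{-1}\delta_{jl}\delta_{km},&G=\SON,\\
N^{-1}J_{jl}J_{km},&G=\SpN.
\end{cases}
\]
Substitute this for each pair in \eqref{eq-Psi} and expand. The extra term for $\SUN$ inserts two identity matrices, so the pairs that use it sum to the factor $C_\kappa$. The first term joins matrix indices along the two sides of an untwisted band. The extra terms for $\SON$ and $\SpN$ join them along the sides of a twisted band. Each term of the expansion thus determines a surface $S$, and the sum over indices is a product of traces, one for each face.

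When $q=0$, the value of this term is $\sgn(S)N^{\chi(S)}$, by \cite[Section 4.2]{PPSY}. Indeed, each band contributes $\pm1/N$ and each face $\pm N$. Only the sign for $\SpN$ requires an argument. It is shown there to be $(-1)^{p_+}$ times $-1$ to the total non-orientable genus of the closed surface obtained by capping $\partial S$. That genus has the parity of $\chi(S)+n$.

Now insert the copies of $\phi$. The trace around a face receives a factor $\phi$ for each copy on an arc traversed forwards, and a factor $\phi^{\mathsf t}$ for each copy on an arc traversed backwards. For $\SON$, we have $\phi^{\mathsf t}=-\phi$. For $\SpN$, each change of direction comes with a factor $\pm J$, and $J\phi^{\mathsf t}=-\phi J$. We move the $J$ at the start of each backward stretch to its end, where it meets the next $J$ and gives a scalar. This again replaces each $\phi^{\mathsf t}$ by $-\phi$.

In all cases, a face with $q_f$ insertions therefore multiplies the value for $q=0$ by $\tr\phi^{q_f}$, with one minus sign for each backward insertion. Integrating over the positions of the insertions and summing over their numbers gives
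\[
\prod_f\sum_{q_f\ge0}\frac{a(f)^{q_f}}{q_f!}\tr\phi^{q_f}=\prod_f\tr e^{a(f)\phi}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
An area-preserving coordinate exists. To see this, identify $U$ with $\R^2$, write the area form as $m(x,y)\,dx\,dy$, and take $z=\int_0^xm(x',y)\,dx'+iy$. In any area-preserving coordinate we may take $\mu$ to be Lebesgue measure on a large round disc centered at $0$. Inside this disc,
\[
a(z)=\frac{\bar z}{2i},\qquad K(z,z')=\frac1{4\pi}\,\frac{\bar z-\bar z'}{z-z'} .
\]
In the arclength parametrization, $\sgn(S)\prod\kappa=(4\pi)^{-p}\theta(S)$. So the $p$th term of \eqref{eq-S} is $(L^2/8\pi)^p/p!$ times the mean of $\theta(S)N^{\chi(S)}Q(S)$ over $p$ uniform pairs. Lemmas~\ref{lem-chord} and~\ref{lem-surface} now give \eqref{eq-main}. The integrand there is bounded by $N^ne^{B\|\phi_\lambda\|}$, which has finite mean.
\end{proof}

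\subsection{The sphere below the critical area}\label{sec-weak}

Let $\cM$ be the round sphere of area $T$. Use a stereographic coordinate, and take $\mu$ to be the whole area measure, with density $T/(\pi(1+|x|^2)^2)$. By rotational symmetry, $a(z)=T\bar z/(2\pi i(1+|z|^2))$. Hence \eqref{eq-aK} gives
\begin{equation}\label{eq-KT}
K(z,z')-\frac{a(z)a(z')}T=\frac T{4\pi^2}\,\frac{\bar z-\bar z'}{(z-z')(1+|z|^2)(1+|z'|^2)} .
\end{equation}
Put $\kappa_T(s,s')=\kappa(s,s')-\alpha(s)\alpha(s')/T$. Let $\zeta$ be a centered Gaussian vector in $\fg$ with covariance $1/T$ times the identity. By Wick's formula, averaging \eqref{eq-Psi} over $\phi=i\zeta$ joins the copies of $\phi$ into additional pairs, each of weight $-\alpha(s)\alpha(s')/T$. For every $G$, it follows that
\begin{equation}\label{eq-wick}
\E[\Psi(i\zeta)]\ \text{ is the series \eqref{eq-Psi} with }(\kappa,\alpha)\text{ replaced by }(\kappa_T,0).
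\end{equation}
For the classical groups, the proof of Lemma~\ref{lem-surface} turns this into
\begin{equation}\label{eq-gauss-surface}
\E[\Psi(i\zeta)]=\fS_{\kappa_T}[1].
\end{equation}
The spherical length element is $\sqrt{T/\pi}\,|dz|/(1+|z|^2)$. In the parametrization by spherical length, \eqref{eq-KT} thus shows that $-4\pi\kappa_T$ is the phase of a band in \eqref{eq-phase}. For $\UN$, the sum \eqref{eq-gauss-surface} is therefore $e^{L^2/8\pi}\E[\theta(S)N^{\chi(S)}]$.

We now compare $\phi_\lambda$ with $i\zeta$. Let $\Lambda\subset i\ft$ be the translate by $\phi_0$ of the weight lattice. Let $\varpi$ be the Weyl dimension polynomial, so that $d_\lambda=\varpi(\phi_\lambda)$. It vanishes on the walls of the Weyl chambers, and the other points of $\Lambda$ form the Weyl orbits of the $\phi_\lambda$. Write $|\phi|^2=-\langle\phi,\phi\rangle$ on $i\ft$. By \eqref{eq-law} and the Weyl integration formula, for invariant functions $F$ of at most exponential growth,
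\begin{equation}\label{eq-weyl}
\E F(\phi_\lambda)=\frac{\sum_\Lambda F\varpi^2e^{-T|\phi|^2/2}}{\sum_\Lambda\varpi^2e^{-T|\phi|^2/2}},\qquad
\E F(i\zeta)=\frac{\int_{i\ft}F\varpi^2e^{-T|\phi|^2/2}}{\int_{i\ft}\varpi^2e^{-T|\phi|^2/2}} .
\end{equation}
For the classical groups we use the following coordinates $\ell=(\ell_1,\dots,\ell_r)$.
\begin{itemize}
\item For $\UN$, we have $r=N$, the eigenvalues of $\phi$ are $\ell_j/N$, and $\varpi\propto\prod_{j<k}(\ell_j-\ell_k)$.
\item For $\SON$ and $\SpN$, we have $r=\lfloor N/2\rfloor$, and the eigenvalues are $\pm\ell_j/N$, together with $0$ if $N$ is odd. Here $\varpi\propto\prod_{j<k}(\ell_j^2-\ell_k^2)$ for $\mathrm{SO}(2r)$. For the other groups there is an extra factor $\prod_j\ell_j$.
\end{itemize}
In these cases $\Lambda=(\Z+\tau)^r$ for some $\tau\in\{0,\frac12\}$, and $|\phi|^2=\sum_j\ell_j^2/N$. Moreover, \emph{$\varpi$ has degree less than $N$ in each variable.}

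For $\SUN$, use the coordinates of $\UN$ and let $\phi$ be the traceless part of $\operatorname{diag}(\ell)/N$. In the first ratio of \eqref{eq-weyl}, replace each sum by $\int_0^1d\tau\sum_{(\Z+\tau)^N}$, with the weight $\varpi^2e^{-T\sum\ell_j^2/2N}$. This leaves the ratio unchanged. Indeed, $\int_0^1d\tau\sum_{(\Z+\tau)^N}$ is the product of counting measure on the weight lattice of $\SUN$ and Lebesgue measure in the direction $(1,\dots,1)$, and the weight factors accordingly.

Let $\mathsf n$ be the standard Gaussian density on $\R$, and let $\mathcal P\subset L^2(\mathsf n)$ be the space of polynomials of degree less than $N$. For $\beta\in\C$, let $M(\beta)$ be the operator on $\mathcal P$ with sesquilinear form $\int\bar PQ\,e^{\beta y}\mathsf n(y)\,dy$.

\begin{prop}\label{prop-hermite}
For $\beta=\beta_1+i\beta_2$ with $\beta_1,\beta_2$ real,
\[
\|M(\beta)\|\le\exp\Bigl(\tfrac12\beta_1^2+2\sqrt N|\beta_1|-\tfrac12\bigl(|\beta_2|-2\sqrt N\bigr)_+^2\Bigr).
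\]
\end{prop}

\begin{proof}
The orthonormal Hermite polynomials satisfy $H_m'=\sqrt mH_{m-1}$. So $d/dy$ has norm at most $\sqrt N$ on $\mathcal P$, and translation by $w\in\C$ has norm at most $e^{\sqrt N|w|}$. Regard $\bar P$ as the polynomial with conjugate coefficients, and shift the contour by $w=\beta_1+i\sigma$:
\[
\int\bar PQ\,e^{\beta y}\mathsf n\,dy=e^{\beta w-w^2/2}\int\bar P(y+w)Q(y+w)\,e^{i(\beta_2-\sigma)y}\,\mathsf n(y)\,dy .
\]
The Cauchy--Schwarz inequality gives
\[
\|M(\beta)\|\le\exp\bigl(\tfrac12\beta_1^2-\beta_2\sigma+\tfrac12\sigma^2+2\sqrt N(|\beta_1|+|\sigma|)\bigr).
\]
Take $\sigma=\sgn(\beta_2)(|\beta_2|-2\sqrt N)_+$.
\end{proof}

\begin{prop}\label{prop-compare}
Let $G$ be classical, $T<\pi^2$ and $B>0$. There are $C$ and $N_0$, depending only on $T$ and $B$, with the following property. For $N\ge N_0$ and any finite family of complex numbers with $\sum_f|a_f|\le B$,
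\[
\Bigl|\E\prod_f\tr e^{a_f\phi_\lambda}-\E\prod_f\tr e^{ia_f\zeta}\Bigr|\le CNe^{-2N(\pi/\sqrt T-1)^2}.
\]
\end{prop}

\begin{proof}
Expanding the traces writes $\prod_f\tr e^{a_f\phi}$ as a convex combination of functions $\exp(\sum_ju_j\ell_j/N)$ with $u\in\C^r$ and $\sum_j|u_j|\le2B$. The factor $2$ accounts for taking the traceless part when $G=\SUN$. It is enough to treat one such function.

Put $\delta=\sqrt{T/N}$, $y_j=\delta\ell_j$ and $\beta^{(j)}=u_j/\sqrt{NT}$. The function becomes $\exp(\sum_j\beta^{(j)}y_j)$, and the Gaussian weight becomes a multiple of $\prod_j\mathsf n(y_j)$. By the degree bound, a real multiple $\psi$ of $\varpi$ is a unit vector of $\mathcal P^{\otimes r}$. Define $M_\tau(\beta)$ like $M(\beta)$, with $\delta\sum_{y\in\delta(\Z+\tau)}$ in place of the integral. Using the Hermitian product of $\mathcal P^{\otimes r}$, let
\[
Z(u)=\Bigl(\psi,\bigotimes_jM(\beta^{(j)})\psi\Bigr),\qquad Z_\tau(u)=\Bigl(\psi,\bigotimes_jM_\tau(\beta^{(j)})\psi\Bigr).
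\]
The two expectations in \eqref{eq-weyl} are $Z_\tau(u)/Z_\tau(0)$ and $Z(u)$. For $\SUN$, the numerator and denominator of the first are integrated over $\tau$.

Proposition~\ref{prop-hermite} gives $\|M(\beta^{(j)})\|\le e^{C|u_j|}$. For $m\ne0$, set $\eta_m=\pi|m|/\sqrt T-1$, which is positive because $T<\pi^2$. Then
\[
|\operatorname{Im}\beta^{(j)}+2\pi m/\delta|-2\sqrt N\ge2\sqrt N\eta_m-2B/\sqrt{NT}.
\]
Poisson summation and Proposition~\ref{prop-hermite} give, uniformly in $\tau$,
\[
\|M_\tau(\beta^{(j)})-M(\beta^{(j)})\|\le\sum_{m\ne0}\|M(\beta^{(j)}+2\pi im/\delta)\|\le C\sum_{m\ne0}e^{-2N\eta_m^2+C\eta_m}\le C'e^{-2N\eta_1^2}=:\varepsilon .
\]
Expanding the tensor product, we obtain
\[
|Z_\tau(u)-Z(u)|\le\prod_j\bigl(e^{C|u_j|}+\varepsilon\bigr)-\prod_je^{C|u_j|}\le e^{2CB}\bigl((1+\varepsilon)^N-1\bigr)=O(N\varepsilon).
\]
This also applies to $u=0$. Since $Z(0)=1$ and $|Z(u)|\le e^{2CB}$, the proposition follows.
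\end{proof}

\begin{proof}[Proof of the bound in Theorem~\ref{thm-weak}]
By Lemmas~\ref{lem-chord} and~\ref{lem-surface} and by \eqref{eq-gauss-surface},
\[
\Phi(\bG)-\fS_{\kappa_T}[1]=\fS_\kappa\Bigl[\E\prod_f\tr e^{a(f)\phi_\lambda}-\E\prod_f\tr e^{ia(f)\zeta}\Bigr].
\]
Apply \eqref{eq-uniform} and Proposition~\ref{prop-compare}, and enlarge $C$ to cover $N<N_0$.
\end{proof}

The statement about $T>\pi^2$ is proved at the end of Section~\ref{sec-master}.

\section{Applications}

Throughout this section, $\cM$ is the round sphere of area $T$, with the coordinate and measure of Section~\ref{sec-weak}.

\subsection{The master field}\label{sec-master}

The surface sum reduces the large-$N$ limit of Wilson loops to that of the spectrum of $\phi_\lambda$. The following result is known for $\UN$ \cite{BS,LM,DN}. We include the usual Coulomb gas argument in order to cover all four families.

\begin{prop}\label{prop-gas}
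Let $T>0$. There are $R>1$ and a probability measure $\nu_T$ on $[-R,R]$ with density at most $1$ such that the following holds for each family of classical groups. As $N\to\infty$, the empirical spectral measure of $\phi_\lambda$ converges weakly in probability to $\nu_T$, and $\E[e^{B\|\phi_\lambda\|};\|\phi_\lambda\|>R]\to0$ for every $B\ge0$.
\end{prop}

\begin{proof}
Use the coordinates of Section~\ref{sec-weak}. Given $\tau$ and the other coordinates, $\ell_j$ has law proportional to $P(x)^2e^{-Tx^2/2N}$ on $\Z+\tau$, for some real polynomial $P$ of degree less than $N$. Lagrange interpolation at $\tau,\dots,\tau+N-1$ gives
\[
|P(x)|\le\frac{(2|x|+2N)^{N-1}}{(N-1)!}\max_{0\le k<N}|P(\tau+k)|\le e^{2|x|+2N}\max_{0\le k<N}|P(\tau+k)| .
\]
So the conditional probability of $x$ is at most $\exp(4|x|+4N+TN/2-Tx^2/2N)$. For a large $R=R(T)$, this is at most $e^{-Tx^2/4N}$ whenever $|x|\ge RN/2$. Since $\|\phi\|\le2\max_j|\ell_j|/N$, summing over $x$ and $j$ proves the tail estimate.

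Let $\mathcal K$ be the weakly compact convex set of probability measures on $[-R,R]$ with density at most $1$. The energy
\[
\mathcal I(\nu)=-\iint\log|x-y|\,\nu(dx)\nu(dy)+\frac T2\int x^2\,\nu(dx)
\]
is continuous and strictly convex on $\mathcal K$. Let $\nu_T$ be its minimizer, which is symmetric by uniqueness.

Write $\nu_\lambda$ for the spectral measure of $\phi_\lambda$, and $\mathcal I'(\nu_\lambda)$ for its energy with the diagonal $x=y$ omitted. For bounded $\|\phi_\lambda\|$, the formulas for $\varpi$ give
\[
\mathbb P(\lambda)=C_N\exp\bigl(-\vartheta N^2\mathcal I'(\nu_\lambda)+O(N\log N)\bigr).
\]
Here $C_N$ does not depend on $\lambda$, and $\vartheta$ is $1$ for $\UN$ and $\SUN$ and $\frac12$ for the other groups. Apart from at most one, the eigenvalues of $\phi_\lambda$ are distinct points of a translate of $\Z/N$. So pairs at distance less than $\epsilon$ contribute $O(\epsilon\log(1/\epsilon))+o(1)$ to $\mathcal I'$. Consequently, if $\|\phi_\lambda\|\le R$ and $\nu_\lambda\to\nu$ along a sequence $N\to\infty$, then $\nu\in\mathcal K$ and $\mathcal I'(\nu_\lambda)\to\mathcal I(\nu)$.

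Rounding the quantiles of $\nu_T$ symmetrically gives, in each family, weights with $\mathcal I'(\nu_\lambda)\to\mathcal I(\nu_T)$. By compactness, each $\lambda$ with $\|\phi_\lambda\|\le R$ and $\nu_\lambda$ outside a fixed neighborhood of $\nu_T$ therefore has probability at most $e^{-cN^2}$ for large $N$. There are only $e^{O(N)}$ such weights, which completes the proof.
\end{proof}

For a single loop $\Gamma$ and a compactly supported probability measure $\nu$ on $\R$, define
\[
\Phi_\nu(\Gamma)=\sum_{p\ge0}\frac{(-1)^p}{2^pp!}\int_{\mathrm{NC}_p}\prod_{l=1}^p\kappa(s_{2l-1},s_{2l})\prod_f\Bigl(\int e^{a(f)x}\nu(dx)\Bigr)ds,
\]
where $\mathrm{NC}_p\subset\cC^{2p}$ is the set where no two of the $p$ pairs cross.

\begin{cor}\label{cor-master}
For every $T>0$, every rectifiable loop $\Gamma$ and each family of classical groups, $\tr H(\Gamma)\to\Phi_{\nu_T}(\Gamma)$ in $L^2$ as $N\to\infty$.
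\end{cor}

\begin{proof}
Consider $n$ loops. Proposition~\ref{prop-gas} shows that $\E\prod_f\tr e^{a(f)\phi_\lambda}$ is bounded uniformly in $S$ and $N$, and converges to $\prod_f\int e^{a(f)x}\nu_T(dx)$. By dominated convergence, only surfaces with $\chi(S)=n$ contribute to the limit of $N^{-n}\Phi(\bG)$. These consist of $n$ discs. Equivalently, the bands are untwisted, do not cross, and do not join different loops. Such surfaces have sign $(-1)^p$ for all four groups, and $C_\kappa\to1$. The limit is therefore $\prod_l\Phi_{\nu_T}(\Gamma_l)$.

Apply this to $\Gamma$, to $\Gamma^{-1}$ and to the pair $(\Gamma,\Gamma^{-1})$. Since $\tr H(\Gamma^{-1})$ is the complex conjugate of $\tr H(\Gamma)$, the mean of $\tr H(\Gamma)$ converges and its variance tends to $0$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm-weak}]
Let $T>\pi^2$, and let $\Gamma_t$ be the counterclockwise circle about $z=0$ enclosing area $t\in(0,T)$. Parametrize it at constant speed by $\R/\Z$. Then $\alpha\equiv t$ and $\kappa\equiv t$ off the diagonal. So $\Phi_\nu(\Gamma_t)$ extends to an entire function of $t$. Its coefficient of $t^k$ is $\int x^k\nu(dx)/k!$ plus a polynomial in lower moments. Thus the values on $(0,T)$ determine $\nu$.

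By Wigner's theorem, the spectral measure of $i\zeta$ converges to the semicircle law $\nu_{\mathrm{sc}}$ of variance $1/T$. The usual Gaussian bound on $\|\zeta\|$ gives the tail estimate of Proposition~\ref{prop-gas} for $i\zeta$. By \eqref{eq-gauss-surface} and the preceding proof, $N^{-1}\fS_{\kappa_T}[1]\to\Phi_{\nu_{\mathrm{sc}}}(\Gamma_t)$, whereas $N^{-1}\Phi(\Gamma_t)\to\Phi_{\nu_T}(\Gamma_t)$. The density of $\nu_{\mathrm{sc}}$ at $0$ is $\sqrt T/\pi>1$, so $\nu_{\mathrm{sc}}\ne\nu_T$. The two limits therefore differ for some $t$.
\end{proof}

\subsection{Genus expansion and fluctuations}

\begin{cor}\label{cor-clt}
Let $T<\pi^2$, let $G$ be $\UN$, $\SON$ or $\SpN$, and let $\Gamma_1,\dots,\Gamma_n$ be rectifiable. For some $c>0$, the joint cumulant of $\Tr H(\Gamma_1),\dots,\Tr H(\Gamma_n)$ equals
\[
\fS_{\kappa_T}\bigl[\mathbf 1_{S\text{ connected}}\bigr]+O(e^{-cN})=\sum_{\chi\le2-n}b_\chi N^\chi+O(e^{-cN}),
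\]
where the $b_\chi$ do not depend on $N$ and $\sum_\chi|b_\chi|<\infty$. As $N\to\infty$, the variables $\Tr H(\Gamma_l)-\E\Tr H(\Gamma_l)$ converge jointly in law to a Gaussian vector, possibly degenerate.
\end{cor}

\begin{proof}
The components of $S$ partition the set of loops. The weights and signs in \eqref{eq-S} are multiplicative over components, and the factor $1/p!$ splits accordingly when the bands are distributed among them. So $\fS_{\kappa_T}[1]$ is a sum over partitions of products of connected surface sums. This is the relation between moments and cumulants. Apply Theorem~\ref{thm-weak} to every subcollection of the loops and invert the relation. The errors are multiplied by at most a fixed power of $N$, which proves the formula.

A connected surface with $n$ boundary circles has $\chi\le2-n$, and $\sum_\chi|b_\chi|\le\exp\|\kappa_T\|_{L^1}$. So second cumulants converge and higher cumulants tend to zero. Adding the reversed loops to the collection, we get the same conclusion for real and imaginary parts. The method of moments finishes the proof.
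\end{proof}

\subsection{The holomorphic gauge}

Fix loops in the stereographic coordinate and let $T$ vary, so that $T$ plays the role of the coupling constant. The kernel \eqref{eq-KT} is the holomorphic gauge propagator of the round sphere \cite{GP,Ngu}. Hence the series \eqref{eq-wick} is the perturbative Wilson loop expectation in that gauge. It is an entire function of $T$, which we denote by $\Phi^{\mathrm{hol}}(\bG)$.

\begin{cor}\label{cor-nguyen}
Let $G$ be any compact connected group, and let $\bG$ be a collection of rectifiable loops, with traces taken in arbitrary representations. For some $c>0$,
\[
\Phi(\bG)=\Phi^{\mathrm{hol}}(\bG)+O(e^{-c/T})\qquad\text{as }T\to0 .
\]
In particular, the conjecture of \cite[Section 1]{Ngu} holds for $G$.
\end{cor}

\begin{proof}
Both $\alpha$ and $\kappa$ are proportional to $T$. By \eqref{eq-bound}, $|\Psi(\phi)|\le Ce^{CT\|\phi\|}$ on $\fg_\C$ for $T\le1$. Take $F=\Psi$ in \eqref{eq-weyl}, and apply Poisson summation to the numerator of the first ratio. Up to phases and a common constant, the terms are
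\[
\int_\ft\Psi(ix)\,\varpi(ix)^2\,e^{-T\langle x,x\rangle/2+i\langle m,x\rangle}\,dx,
\]
where $m$ ranges over a fixed lattice in $\ft$. Shifting $x$ by $im/T$ bounds this integral by $CT^{-C}e^{C|m|-|m|^2/2T}$. So the terms with $m\ne0$ sum to $O(e^{-c/T})$. The same holds for the denominator, whose term $m=0$ is a positive constant times $T^{-\dim G/2}$. The ratio of the two terms with $m=0$ is $\E\Psi(i\zeta)=\Phi^{\mathrm{hol}}(\bG)$, which is bounded for $T\le1$. Lemma~\ref{lem-chord} gives the result.
\end{proof}

\section{Open questions}

\begin{ques}
Is there a convergent formula like \eqref{eq-main}, at finite $N$, for loops in positive genus that do not lie in a disc?
\end{ques}

\begin{ques}
For large $T$, can the average over $\lambda$ in \eqref{eq-main} be rearranged into the Gross--Taylor sum over ramified covers of the sphere? How large is the left side of \eqref{eq-weak} at $T=\pi^2$?
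\end{ques}

\end{document}
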